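\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\hht}{ht}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Rees}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\numberwithin{equation}{section}

\title[Maximal minors of contiguous submatrices]{Products of ideals of maximal minors of contiguous submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider products of ideals of maximal minors of contiguous submatrices of a generic matrix, each with no more rows than columns. We show that the natural generators form a diagonal Gr\"obner basis if and only if the submatrices satisfy an explicit pairwise condition. Under this condition the product has a linear resolution, the multi-Rees algebra is Koszul, normal and Cohen-Macaulay, and we give an irredundant primary decomposition. This extends the theorem of Bruns and Conca on Borel fixed ideals and answers a question of Banerjee, Ghosh and Selvaraja. Without the condition, the product may be neither linearly presented nor integrally closed.
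\end{abstract}

\maketitle

\section{Introduction}

Let $R=K[X]$ be the polynomial ring over a field $K$ in the entries of a generic $m\times n$ matrix $X=(x_{ij})$. A monomial order on $R$ is \emph{diagonal} if it selects the main diagonal term of every minor. The powers of the ideal of maximal minors of $X$ have linear resolutions \cite{ABW} and are primary \cite{BV}, and their natural generators form Gr\"obner bases for diagonal orders \cite{Co}.

Berget, Bruns and Conca \cite{BBC} found analogues of these facts for products of different ideals. Bruns and Conca then enlarged the family to the \emph{northeast ideals}. Such an ideal is generated by the $t$-minors that lie in the first $t$ rows and in a final segment of the columns.

\begin{theorem}[{\cite[Theorem 1.3]{BC1}}]\label{known}
Every product $I$ of northeast ideals has the following properties.
\begin{enumerate}
\item Its minimal free resolution is linear.
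\item Its natural generators are a Gr\"obner basis for diagonal orders.
\item It is an intersection of powers of northeast ideals, and is integrally closed.
\item The factors have a Koszul, normal and Cohen-Macaulay multi-Rees algebra.
\end{enumerate}
\end{theorem}

Less is known when the submatrices are not anchored at a corner. Banerjee, Ghosh and Selvaraja \cite{BGS} take all $m$ rows and column intervals $[a_i,b_i]$ with $a_1\le\dots\le a_w$ and $b_1\le\dots\le b_w$. They prove that the product of the initial ideals has a linear resolution, and they ask whether it is the initial ideal of the product \cite[Question 1.2]{BGS}. For intervals of rows and unrestricted columns, the products of minors are the row-convex tableaux of Taylor \cite{Ta}. He obtains Sagbi bases and quadratic Gr\"obner bases for the algebras they generate and for flagged variants. Related blowup algebras are studied by Lin and Shen \cite{LS}. Submatrices with one row fall under the results of Conca and Herzog \cite{CH} and Conca and Tsakiris \cite{CT} on ideals of linear forms.

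We allow arbitrary intervals of rows and of columns, and determine exactly when the conclusions of Theorem \ref{known} all persist. A \emph{block} is a rectangle
$$
B=[c,d]\times[a,b]\subset[1,m]\times[1,n],\qquad 0\le d-c\le b-a,
$$
and $I_B$ is the ideal of maximal minors of the corresponding submatrix. (All intervals consist of integers.) The \emph{level} of $x_{ij}$ is $j-i$. The \emph{levels of $B$} are those that occur in every row of $B$; they form the interval
$$
\Lambda(B)=[a-c,\;b-d].
$$
We write $(i,j)\ll(i',j')$ if $i<i'$ and $j<j'$.

\begin{definition}
Two blocks are \emph{linked} if they share a row and at least two levels. They are \emph{incompatible} if they are linked and their upper left corners, or their lower right corners, are related by $\ll$. Otherwise they are \emph{compatible}.
\end{definition}

We say that a nonempty family of subintervals of an interval $\Lambda$ \emph{spans} $\Lambda$ if every pair $\{z,z+1\}\subset\Lambda$ lies in one of them. Given blocks $B_1,\dots,B_w$ and a further block $C$, set
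$$
A_C=\{i: I_{B_i}\subset I_C\},\qquad e_C=|A_C|.
$$
The set $A_C$ can be read off from the rectangles; see Lemma \ref{contain}. We call $C$ \emph{essential} if the intervals $\Lambda(B_i)$, $i\in A_C$, span $\Lambda(C)$.

\begin{theorem}\label{main}
Let $B_1,\dots,B_w$ be blocks, not necessarily distinct, and let $I=I_{B_1}\cdots I_{B_w}$. For a diagonal order, the equation
$$
\ini(I)=\ini(I_{B_1})\cdots\ini(I_{B_w})
$$
holds if and only if the blocks are pairwise compatible. In this case:
\begin{enumerate}
\item $I$ and $\ini(I)$ have linear resolutions.
\item $I$ and $\ini(I)$ are integrally closed, and
$$
I=\bigcap_{C\ \mathrm{essential}}I_C^{e_C}
$$
is an irredundant primary decomposition.
\item The multi-Rees algebras of the ideals $I_{B_i}$ and of the ideals $\ini(I_{B_i})$ are defined by Gr\"obner bases of quadrics. They are Koszul, normal and Cohen-Macaulay.
\end{enumerate}
\end{theorem}

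Blocks are pairwise compatible whenever their upper left corners lie on a lattice path with north and east steps and their lower right corners lie on another such path. The first row and the last column give Theorem \ref{known}. Even there (2) is new, since the decomposition in \cite[Proposition 3.9]{BC1} is shown to be irredundant only under an extra hypothesis, satisfied for large $n$. The first and the last row give all column intervals. This answers \cite[Question 1.2]{BGS} positively, without the monotonicity assumption made there.

One would like to drop compatibility from (1)--(3). This is impossible.

\begin{theorem}\label{negative}
Let $K$ have characteristic $0$, and let $X$ have size $3\times7$.
\begin{enumerate}
\item Some product of six ideals $I_B$ is neither linearly presented nor integrally closed. In particular, the multi-Rees algebra of the factors is neither Koszul nor normal.
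\item Linear presentation can fail even if all blocks start in the first row.
\end{enumerate}
\end{theorem}

From \cite{BC1} we take two ideas: splitting an extremal diagonal off a monomial, and bounding an initial ideal by an intersection of powers. In our generality the second idea does not compute $\ini(I)$ directly. We apply it only to linked pairs, and we reduce to pairs by a quadratic Gr\"obner basis for the monomial multi-Rees algebra. The primary decomposition therefore needs a separate argument. We identify the associated primes by a Jacobian computation and then localize to a product of ideals of linear forms.

\section{Blocks, diagonals and cuts}

We fix a diagonal order and index the indeterminates by row and level:
$$
y_{rz}=x_{r,r+z}.
$$
A block $B$ has rows $[c,d]$, columns $[a,b]$ and levels $[s,u]$. These letters carry an index or a prime when $B$ does. A \emph{diagonal} of $B$ is a weakly increasing map $D:[c,d]\to[s,u]$. We set
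$$
y^D=\prod_{r=c}^d y_{r,D(r)},
$$
and use the convention $D(d+1)=u$. The $y^D$ are the initial monomials of the maximal minors of $B$, and $J_B$ denotes the ideal they generate. The following facts are in \cite{BV}, in particular (9.18), and in \cite{Co}.

\begin{theorem}\label{classic}
The ideal $I_B$ is prime of height $|\Lambda(B)|$. For all $k\ge1$ the power $I_B^k$ is primary, and $\ini(I_B^k)=J_B^k$.
\end{theorem}

\begin{lemma}\label{contain}
One has $I_B\subset I_C$ if and only if every row of $C$ is a row of $B$ and every column of $B$ is a column of $C$. In this case $\Lambda(B)\subset\Lambda(C)$.
\end{lemma}

\begin{proof}
Sufficiency follows by Laplace expansion. Conversely, the entries of any row $r$ of $C$ generate a monomial ideal containing $I_C$. If it contains every term of every maximal minor of $B$, then $r$ is a row of $B$ and all columns of $B$ are columns of $C$. The last assertion is immediate.
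\end{proof}

We order the diagonals of $B$ pointwise. For a monomial $M\in J_B$, the diagonals $D$ with $y^D\mid M$ are closed under the pointwise maximum. So there is a \emph{largest diagonal of $B$ in $M$}.

\begin{lemma}\label{largest}
Suppose $y^D\mid M$. Then $D$ is the largest diagonal of $B$ in $M$ if and only if no $y_{rz}$ with $r\in[c,d]$ and $D(r)<z\le D(r+1)$ divides $M$.
\end{lemma}

\begin{proof}
If such a $y_{rz}$ divides $M$, we can raise $D(r)$ to $z$. If $D$ differs from the largest diagonal $F$, take the last $r$ with $D(r)<F(r)$, and $z=F(r)$.
\end{proof}

A \emph{path} is a weakly increasing map $\rho$ from a nonempty interval of levels to $[1,m]$ such that every $y_{\rho(z),z}$ is an entry of $X$. Let $P_\rho$ be the ideal generated by these entries, and $\deg_\rho M$ the degree of a monomial $M$ in them. The path \emph{cuts} $B$ if its domain contains $[s,u]$ and
$$
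\rho(s)\ge c,\qquad \rho(u)\le d.
$$

\begin{lemma}\label{cut}
A monomial $M$ belongs to $J_B$ if and only if $\deg_\rho M\ge1$ for all paths $\rho$ that cut $B$.
\end{lemma}

\begin{proof}
If $\rho$ cuts $B$ and $D$ is a diagonal, then $\rho\circ D$ is a weakly increasing self-map of $[c,d]$. It has a fixed point $r$, and $y_{r,D(r)}\in P_\rho$.

For $M\notin J_B$ we construct a path on $[s,u]$ that cuts $B$ and has $\deg_\rho M=0$, by induction on $d-c$. If no $y_{dz}$ with $z\in[s,u]$ divides $M$, take the constant path $d$. Otherwise let $z$ be the largest such level. Then $c<d$, and $M\notin J_{B'}$ for the block $B'$ with rows $[c,d-1]$ and levels $[s,z]$. Extend the path obtained for $B'$ by the value $d$ on $[z+1,u]$.
\end{proof}

\begin{definition}
A sequence of blocks $B_1,\dots,B_w$ is \emph{sorted} if $s_1\le\dots\le s_w$, and $c_j\le c_i$ whenever $i<j$ and $B_i,B_j$ are linked.
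\end{definition}

Pairwise compatible blocks are sorted as soon as $s_1\le\dots\le s_w$, because $s_i\le s_j$ and $c_i<c_j$ imply $(c_i,a_i)\ll(c_j,a_j)$. Arbitrary blocks starting in the first row can be sorted as well. A sorted sequence stays sorted if a member is omitted or repeated in place.

Given $B_1,\dots,B_w$, let $e(\rho)$ be the number of indices $i$ such that $\rho$ cuts $B_i$. We call $\rho$ \emph{tight} if the corresponding intervals $\Lambda(B_i)$ span its domain. For the powers of a single ideal $J_B$ the next theorem is known; see \cite[Theorem 3.2]{BC1}.

\begin{theorem}\label{monomial}
If $B_1,\dots,B_w$ is sorted, then
$$
J_{B_1}\cdots J_{B_w}=\bigcap_{\rho\ \mathrm{tight}}P_\rho^{e(\rho)}.
$$
In particular, the product is integrally closed, and its associated primes are among the $P_\rho$ with $\rho$ tight.
\end{theorem}

\begin{proof}
The inclusion $\subset$ follows from Lemma \ref{cut}. We prove the converse by induction on $w$, the case $w=0$ being trivial.

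Let $M$ be a monomial with $\deg_\rho M\ge e(\rho)$ for all tight paths. The inequality then holds for every path $\rho$. To see this, split the domain between $z$ and $z+1$ whenever no block cut by $\rho$ has both these levels. Every block cut by $\rho$ is cut by exactly one piece, and every piece that cuts a block is tight.

By Lemma \ref{cut} we have $M\in J_{B_w}$. Let $F$ be the largest diagonal of $B_w$ in $M$, and put $M'=M/y^F$. Let $e'$ be the counting function of $B_1,\dots,B_{w-1}$, and let $\rho$ be tight for this shorter sequence. It suffices to show that $\deg_\rho M'\ge e'(\rho)$.

This is clear if $\deg_\rho y^F=0$. Otherwise let $z_0$ be the smallest level for which $y_{\rho(z_0),z_0}$ divides $y^F$, and put $r_0=\rho(z_0)$. Thus $F(r_0)=z_0$. The domain $[s,u]$ of $\rho$ satisfies $s\le s_w\le z_0\le u$, because $\rho$ cuts some $B_i$ with $i<w$.

We claim that $\rho(s_w)\ge c_w$. If not, there is a $z\in[s_w+1,z_0]$ with
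$$
\rho(z-1)<c_w\le\rho(z)\le r_0\le d_w.
$$
By tightness, $z-1$ and $z$ are levels of a block $B_i$, $i<w$, that is cut by $\rho$. This block shares these levels and the row $\rho(z)$ with $B_w$. So the two blocks are linked, and $c_w\le c_i\le\rho(z-1)$, a contradiction.

For $z_0<z\le u_w$ let $\zeta(z)$ be the last row $r$ of $B_w$ with $F(r)<z$. The function $\zeta$ is weakly increasing with values in $[r_0,d_w]$. By Lemma \ref{largest}, no $y_{\zeta(z),z}$ divides $M$. Define a path on $[s,\max(u,u_w)]$ by
$$
\rho'(z)=\begin{cases}\min(\rho(z),\zeta(z)),&z_0<z\le u_w,\\ \rho(z),&\text{otherwise,}\end{cases}
$$
where $\rho(z)=\infty$ for $z>u$. By the claim, $\rho'$ cuts $B_w$. It also cuts every $B_i$ cut by $\rho$: we have $\rho'(s_i)=\rho(s_i)$ since $s_i\le z_0$, and $\rho'(u_i)\le\rho(u_i)$. Hence $e(\rho')\ge e'(\rho)+1$.

Every generator of $P_{\rho'}$ that divides $M$ is a generator of $P_\rho$. Among these, only $y_{r_0z_0}$ divides $y^F$. For $z<z_0$ and $z>u_w$ this is clear, and for $z_0<z\le u_w$ it follows from $F(\rho'(z))\le F(\zeta(z))<z$. Therefore
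$$
\deg_\rho M'\ge\deg_{\rho'}M-1\ge e(\rho')-1\ge e'(\rho),
$$
as required.
\end{proof}

\section{The multi-Rees algebra}

Consider the subalgebras
$$
\Rees=R[I_{B_1}T_1,\dots,I_{B_w}T_w],\qquad
\Rees_{\ini}=R[J_{B_1}T_1,\dots,J_{B_w}T_w]
$$
of $R[T_1,\dots,T_w]$, to which we extend the diagonal order. Let $\cS$ be the polynomial ring over $R$ with an indeterminate $Z_{jD}$ for every $j$ and every diagonal $D$ of $B_j$. All indeterminates of $\cS$ have degree $1$. We have surjective $R$-algebra homomorphisms
$$
\Phi:\cS\to\Rees,\quad Z_{jD}\mapsto\delta_DT_j,\qquad\qquad
\Psi:\cS\to\Rees_{\ini},\quad Z_{jD}\mapsto y^DT_j,
$$
where $\delta_D$ is the minor with initial monomial $y^D$.

Suppose that the sequence of blocks is sorted. Then $\Ker\Psi$ contains the following binomials.
\begin{enumerate}
\item[(a)] $y_{rz}Z_{jD}-y_{r,D(r)}Z_{jD'}$. Here $r$ is a row of $B_j$, $D(r)<z\le D(r+1)$, and $D'$ is obtained by raising $D(r)$ to $z$.
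\item[(b)] $Z_{jE}Z_{jD}-Z_{j,\min(D,E)}Z_{j,\max(D,E)}$, for incomparable $D$ and $E$.
\item[(c)] $Z_{iE}Z_{jD}-Z_{iE'}Z_{jD'}$. Here $i<j$, and $r$ is a common row of $B_i$ and $B_j$ with $D(r)<E(r)\le D(r+1)$. On $[c_i,r]$ we set $E'=\min(D,E)$ and $D'=\max(D,E)$, and elsewhere $E'=E$ and $D'=D$.
\end{enumerate}
Let us check that (c) is well defined. Since
$$
s_i\le s_j\le D(r)<E(r)\le\min(u_i,u_j),
$$
the blocks $B_i$ and $B_j$ are linked. Hence $c_j\le c_i$, and $D$ is defined on $[c_i,r]$. The map $E'$ is weakly increasing, with values in $[s_i,u_i]$ because $s_i\le s_j$. The inequality $E(r)\le D(r+1)$ ensures that $D'$ is a diagonal of $B_j$.

\begin{theorem}\label{toric}
Let $B_1,\dots,B_w$ be sorted. Then the binomials \textup{(a), (b), (c)} form a Gr\"obner basis of $\Ker\Psi$. The algebra $\Rees_{\ini}$ is Koszul, normal and Cohen-Macaulay, and all products of the $J_{B_i}$ have linear resolutions.
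\end{theorem}

\begin{proof}
Order the indeterminates so that the $y_{rz}$ are larger than all $Z_{jD}$, that $Z_{iE}\succ Z_{jD}$ for $i<j$, and that $Z_{jD}\succ Z_{jD'}$ for $D<D'$. Take the induced degree reverse lexicographic order. The smallest indeterminate of each binomial occurs only in its second term, so the first term is initial. It is enough to show that a monomial $\mu\in\cS$ divisible by none of the first terms is determined by $\Psi(\mu)$.

Write $\Psi(\mu)=MT_1^{k_1}\cdots T_w^{k_w}$ with $M\in R$. If all $k_i$ vanish, then $\mu=M$. Otherwise let $j$ be the largest index with $k_j>0$. By (b), the diagonals $E$ with $Z_{jE}\mid\mu$ form a chain. Let $D$ be its maximum.

We claim that $D$ is the largest diagonal of $B_j$ in $M$. If not, Lemma \ref{largest} gives a divisor $y_{rz}$ of $M$ with $D(r)<z\le D(r+1)$. By (a), $y_{rz}$ does not divide $\mu$. So $z=E(r)$ for a factor $Z_{iE}$ of $\mu$. But $i=j$ contradicts the choice of $D$, and $i<j$ is excluded by (c). This proves the claim. Thus $\Psi(\mu)$ determines $Z_{jD}$, and we conclude by induction, applied to $\mu/Z_{jD}$.

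A Gr\"obner basis of quadrics implies the Koszul property. All products of the $J_{B_i}$ are integrally closed by Theorem \ref{monomial}. So $\Rees_{\ini}$ is normal, and Cohen-Macaulay by Hochster's theorem. Finally, if a multi-Rees algebra is Koszul, then all products of its defining ideals have linear resolutions. This is a theorem of Blum \cite{Bl}; see \cite[Theorem 3.4]{BC2} for the multigraded form.
\end{proof}

The theorem applies to all blocks that start in the first row, and so it contains \cite[Theorem 1.1]{BGS}. To pass from $\Rees_{\ini}$ to $\Rees$ we need the condition on the lower right corners.

\begin{theorem}\label{rees}
Let $B_1,\dots,B_w$ be pairwise compatible. Then $\ini(\Rees)=\Rees_{\ini}$, and in particular
$$
\ini(I_{B_1}\cdots I_{B_w})=J_{B_1}\cdots J_{B_w}.
$$
The ideal $\Ker\Phi$ has a Gr\"obner basis of quadrics, $\Rees$ is Koszul, normal and Cohen-Macaulay, and all products of the $I_{B_i}$ have linear resolutions.
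\end{theorem}

\begin{proof}
Sort the blocks. We use the Sagbi lifting criterion \cite[Proposition 1.1, Corollary 2.2]{CHV}. It requires, for each binomial $\beta$ in our Gr\"obner basis of $\Ker\Psi$, an expression
$$
\Phi(\beta)=\sum_k\lambda_k\Phi(\mu_k),\qquad \ini\Phi(\mu_k)\le\ini\Phi(\beta),
$$
with $\lambda_k\in K$ and monomials $\mu_k\in\cS$. It then asserts that $\ini(\Rees)=\Rees_{\ini}$, and that the polynomials $\beta-\sum\lambda_k\mu_k$ form a Gr\"obner basis of $\Ker\Phi$ for a suitable order.

Up to a monomial in the $T_i$, the element $\Phi(\beta)$ lies in $I_{B_j}$ in case (a), in $I_{B_j}^2$ in case (b), and in $I_{B_i}I_{B_j}$ with linked $B_i,B_j$ in case (c). The natural generators of these ideals are Gr\"obner bases, by Theorem \ref{classic} and Lemma \ref{pair} below. Division by them gives the required expression, and the $\mu_k$ are quadratic by homogeneity.

Normality and the Cohen-Macaulay property pass from the normal monomial algebra $\ini(\Rees)$ to $\Rees$ \cite[Corollary 2.3]{CHV}. Blum's theorem gives the linear resolutions.
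\end{proof}

\begin{lemma}\label{pair}
If $B$ and $B'$ are linked and compatible, then $\ini(I_BI_{B'})=J_BJ_{B'}$.
\end{lemma}

\begin{proof}
Consider the block
$$
C=[\max(c,c'),\min(d,d')]\times[\min(a,a'),\max(b,b')].
$$
By Lemma \ref{contain}, $I_BI_{B'}\subset I_C^2$. Theorem \ref{classic} therefore gives
$$
J_BJ_{B'}\subset\ini(I_BI_{B'})\subset J_B\cap J_{B'}\cap J_C^2 .
$$
By compatibility, the upper left corner of $C$ is that of $B$ or of $B'$, and the same holds for the lower right corner. So a path cutting both $B$ and $B'$ cuts $C$. By Lemma \ref{cut}, the intersection on the right lies in $P_\rho^{e(\rho)}$ for every $\rho$. By Theorem \ref{monomial}, it lies in $J_BJ_{B'}$.
\end{proof}

\section{Initial ideals for incompatible blocks}

We now prove that compatibility is necessary. In particular, further factors cannot repair an incompatible pair.

\begin{theorem}\label{necessary}
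If two of the blocks $B_1,\dots,B_w$ are incompatible, then
$\ini(I_{B_1}\cdots I_{B_w})\ne J_{B_1}\cdots J_{B_w}$.
\end{theorem}

\begin{proof}
Put $I=\prod I_{B_i}$ and $J=\prod J_{B_i}$. Since $J\subset\ini(I)$, equality means that $I$ and $J$ have the same Hilbert function. So the question does not depend on the diagonal order. It is also unchanged by rotating $X$ through $180^\circ$, which preserves main diagonals and exchanges the two kinds of corners. We may thus assume that two linked blocks $B,B'$ of the sequence satisfy $d<d'$ and $b<b'$. We use the lexicographic order with $x_{11}>x_{12}>\dots>x_{1n}>x_{21}>\cdots$.

The row $d$ belongs to both blocks. Let $z$ and $z+1$ be common levels, put $t=d'-d+1\ge2$, and define
$$
j_0=d+z,\qquad j_1=d+z+1,\qquad j_k=b'-t+k\quad(2\le k\le t).
$$
Since $j_2=d+u'+1$, these are increasing columns of $B'$. Moreover $j_1\le b<j_t$. Let $\ell\ge2$ be the first index with $j_\ell>b$, and put $x=x_{dj_\ell}$. The level of $x$ exceeds $u$ and $u'$. So $x$ occurs in no diagonal of $B$ or $B'$.

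Let $\Delta_k$ be the minor with rows $[d,d']$ and columns $\{j_0,\dots,j_t\}\setminus\{j_k\}$. Expanding a determinant with a repeated row gives
\begin{equation}\label{laplace}
\sum_{k=0}^t(-1)^kx_{dj_k}\Delta_k=0 .
\end{equation}
For $k<\ell$ let $\delta_k$ be the maximal minor of $B$ with columns $[c+z,d-1+z]\cup\{j_k\}$. Let $\sigma_k$ be the maximal minor of $B'$ whose columns are $[c'+z,d-1+z]$ and those of $\Delta_k$. Set
$$
g=\sum_{k<\ell}(-1)^k\delta_k\sigma_k\in I_BI_{B'} .
$$
Regard $\delta_k\sigma_k$ as a polynomial in the entries of the rows above $d$. Its initial monomial is
$$
N=\prod_{r=c}^{d-1}y_{rz}\prod_{r=c'}^{d-1}y_{rz},
$$
with coefficient $x_{dj_k}\Delta_k$. By \eqref{laplace}, the coefficient of $N$ in $g$ is $-\sum_{k\ge\ell}(-1)^kx_{dj_k}\Delta_k$. For $k\ge\ell$, the part of $\ini(x_{dj_k}\Delta_k)$ in row $d$ is $x_{dj_0}x_{dj_k}$. Hence
$$
\ini(g)=N\,x\,\ini(\Delta_\ell).
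$$

Multiply $g$ by one maximal minor from each of the other $w-2$ blocks, choosing a minor whose diagonal contains $x$ whenever there is one. The result lies in $I$. Its initial monomial has the same total degree as the generators of $J$, but a larger degree in $x$ than any of them. So it does not belong to $J$.
\end{proof}

\section{Primary decomposition}

We recall the results on linear forms that we need. Part (1) is due to Conca and Herzog \cite{CH}, and part (2) to Conca and Tsakiris \cite[Section 3]{CT}.

\begin{theorem}\label{linear}
Let $Q_i$, $i\in A$, be a finite nonempty family of nonzero ideals generated by linear forms in a polynomial ring over a field. For $A'\subset A$ put $Q_{A'}=\sum_{i\in A'}Q_i$.
\begin{enumerate}
\item $\prod_{i\in A}Q_i=\bigcap_{\emptyset\ne A'\subset A}Q_{A'}^{|A'|}$.
\item $Q_A$ is an associated prime of the product if and only if
$\sum_k(\hht Q_{A_k}-1)\ge\hht Q_A-1$ for every partition of $A$ into nonempty sets $A_k$.
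\end{enumerate}
\end{theorem}

\begin{theorem}\label{primary}
Let $B_1,\dots,B_w$ be pairwise compatible and $I=I_{B_1}\cdots I_{B_w}$. Then
$$
I=\bigcap_{C\ \mathrm{essential}}I_C^{e_C}
$$
is an irredundant primary decomposition. In particular, all ideals $I_{B_1}^{k_1}\cdots I_{B_w}^{k_w}$ with positive exponents have the same associated primes.
\end{theorem}

\begin{proof}
Lemma \ref{ass} below shows that every associated prime of $R/I$ is the ideal of an essential block. We first describe $I$ locally at such a prime.

Let $C$ be essential, $P=I_C$ and $A=A_C$. Choose a row $r$ of $C$. Let $L$ be the field of rational functions in the entries outside row $r$, and $R'=L[x_{r1},\dots,x_{rn}]$. Since $P\subset(x_{r1},\dots,x_{rn})$, the ring $R_P$ is a localization of $R'$. By Lemma \ref{contain}, $r$ is a row of $B_i$ for all $i\in A$. Hence $PR'$ and the ideals $Q_i=I_{B_i}R'$, $i\in A$, are generated by linear forms, and
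\begin{equation}\label{local}
IR_P=\Bigl(\prod_{i\in A}Q_i\Bigr)R_P .
\end{equation}
For $\emptyset\neq A'\subset A$ we have
\begin{equation}\label{rank}
\hht Q_{A'}\ge\Bigl|\bigcup_{i\in A'}\Lambda(B_i)\Bigr| .
\end{equation}
Indeed, for each $z$ in the union choose $i\in A'$ with $z\in\Lambda(B_i)$, and take the minor of $B_i$ with constant diagonal $z$. The only entry of row $r$ in its initial monomial is $y_{rz}$. After clearing denominators, the nonzero summands of an $L$-linear combination of these minors have distinct initial monomials. So the minors are independent over $L$, which proves \eqref{rank}.

Put $h=|\Lambda(C)|=\hht P$. As $C$ is essential, \eqref{rank} gives $Q_A=PR'$. It also shows that $\hht Q_{A'}-1$ is at least the number of pairs $\{z,z+1\}$ contained in some $\Lambda(B_i)$, $i\in A'$. Summing over the parts of a partition of $A$, we get at least $h-1$. By Theorem \ref{linear}(2) and \eqref{local}, $P$ is associated to $R/I$.

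Now let $I'$ be the intersection in the statement. Clearly $I\subset I'$. Suppose that $I'\ne I$, and choose $g\in I'$ such that $P=I:g$ is prime. By Lemma \ref{ass}, $P=I_C$ with $C$ essential, and we use the notation above. Let $\emptyset\ne A'\subset A$. If $Q_{A'}=PR'$, then
$$
g\in P^{e_C}R_P\subset Q_{A'}^{|A'|}R_P.
$$
Otherwise $Q_{A'}^{|A'|}R_P$ is a primary ideal that contains $Pg$ and whose radical does not contain $P$. So it contains $g$ as well. Theorem \ref{linear}(1) and \eqref{local} give $g\in IR_P$, contradicting $I:g=P$.

Thus $I=I'$. The components are primary by Theorem \ref{classic}. Their radicals are distinct and associated to $R/I$, so none is redundant. Finally, repeating a block does not change the set of essential blocks.
\end{proof}

\begin{lemma}\label{ass}
In the situation of Theorem \ref{primary}, every associated prime $P$ of $R/I$ equals $I_C$ for an essential block $C$.
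\end{lemma}

\begin{proof}
Omitting the factors not contained in $P$ does not change $IR_P$. So we may assume that $I_{B_i}\subset P$ for all $i$. Write $P=I:g$, with $g$ reduced modulo $I$ so that $\ini(g)\notin\ini(I)$. Then $\ini(P)\subset\ini(I):\ini(g)$, and this colon ideal lies in an associated prime of $R/\ini(I)$. By Theorems \ref{rees} and \ref{monomial} there is a tight path $\rho$ with
$$
\ini(P)\subset P_\rho .
$$
Let $\Lambda$ be its domain, and $A$ the set of $i$ such that $\rho$ cuts $B_i$. Then $\hht P\le|\Lambda|$, and the $\Lambda(B_i)$, $i\in A$, span $\Lambda$. Let $\xi$ be the image of $X$ over the fraction field $\kappa$ of $R/P$. A minor whose initial monomial is not in $P_\rho$ does not vanish at $\xi$.

\smallskip
\emph{Step 1: every contiguous $(t+1)\times t$ submatrix of $\xi$ has rank $t$.}
Let its rows be $[p,p+t]$, and let $z$ be the level of its upper left entry. Deleting row $r^*$ leaves a minor with initial monomial
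$$
\prod_{p\le r<r^*}y_{rz}\prod_{r^*<r\le p+t}y_{r,z-1}.
$$
If $z\notin\Lambda$, take $r^*=p+t$. Otherwise take the element of $[p,p+t]$ nearest to $\rho(z)$. Since $\rho$ is weakly increasing, in both cases the monomial is not in $P_\rho$.

\smallskip
\emph{Step 2: gradients.}
For $i\in A$ the rows of the block $B_i$ of $\xi$ are dependent. Choose a nonzero row vector $v_i\in\kappa^m$, supported in $[c_i,d_i]$, that annihilates the columns $a_i,\dots,b_i$ of $\xi$. Let $p_i$ and $q_i$ be the positions of its first and last nonzero entries, and put
$$
C_i=[p_i,q_i]\times[a_i,b_i].
$$
Then $\Lambda(C_i)\supset\Lambda(B_i)$. For $z\in\Lambda(C_i)$ let $f_{iz}$ be the minor with rows $[p_i,q_i]$ and columns $[p_i+z,q_i+z]$. It belongs to $P$.

The cofactor of the upper left entry of $f_{iz}$ does not vanish at $\xi$. This is trivial if $p_i=q_i$. Otherwise, deleting the first column leaves a matrix of full column rank, by Step 1. Its first row is a combination of the others, since $v_i$ is nonzero in position $p_i$, and so this row can be deleted without lowering the rank. In the same way, the cofactor of the lower right entry does not vanish.

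List the entries of $X$ row by row. We have shown that the gradient of $f_{iz}$ at $\xi$ has its first nonzero coordinate at $y_{p_iz}$ and its last at $y_{q_iz}$.

\smallskip
\emph{Step 3: counting.}
The gradient at $\xi$ defines a $\kappa$-linear map on $PR_P/P^2R_P$. So the gradients of the elements of $P$ span a space of dimension at most $\hht P$. Vectors whose first nonzero coordinates are in different places are independent. Hence
$$
|\Lambda|\le\bigl|\{(p_i,z): i\in A,\ z\in\Lambda(C_i)\}\bigr|\le\hht P\le|\Lambda| ,
$$
where the first inequality holds because every $z\in\Lambda$ occurs. It follows that $\hht P=|\Lambda|$, that $\Lambda(C_i)\subset\Lambda$ for all $i\in A$, and that $p_i=p_j$ whenever $\Lambda(C_i)$ and $\Lambda(C_j)$ meet. Using last coordinates we also get $q_i=q_j$ for such $i,j$.

If $z\in\Lambda(C_i)\cap\Lambda(C_j)$, then $v_i$ and $v_j$ annihilate the same square submatrix of $\xi$, that of $f_{iz}$. It has corank $1$ by Step 2, so $v_i$ and $v_j$ are proportional. The intervals $\Lambda(C_i)$ span $\Lambda$. Therefore all $v_i$ are multiples of one vector $v$, with first and last nonzero positions $p$ and $q$. This vector annihilates the columns $[p+z,q+z]$ of $\xi$ for all $z\in\Lambda$.

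Let $C$ be the block with rows $[p,q]$ and levels $\Lambda$. Then $I_C\subset P$. Both ideals are prime of height $|\Lambda|$, so they are equal. The block $C$ is essential because the $\Lambda(B_i)$, $i\in A$, span $\Lambda$.
\end{proof}

Theorem \ref{main} now follows from Theorems \ref{monomial}, \ref{toric}, \ref{rees}, \ref{necessary} and \ref{primary}; the ideal $I$ is integrally closed because $\Rees$ is normal.

\begin{example}
Let $n=4$. The northeast blocks $[1,3]\times[1,4]$, $[1,2]\times[2,4]$ and $\{1\}\times[3,4]$ have levels $[0,1]$, $[1,2]$ and $[2,3]$. These span the levels $[0,3]$ of the first row. So $(x_{11},\dots,x_{14})$ is associated to the product, and ceases to be so if the middle factor is omitted. This accounts for both cases of \cite[Example 3.11]{BC1}, which the criterion given there does not decide.
\end{example}

\section{Some products without linear resolution}

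In this section $K$ has characteristic $0$. Let $Y$ be an $m\times m$ submatrix of $X$, and $R_0$ the polynomial ring in the remaining entries. Let $I_1,\dots,I_{2m}$ be ideals, each generated by minors of one size and of positive degree in $Y$. Suppose that the generators of $I_k$ of degree $1$ in $Y$ are, up to sign, the entries of $v_kY$ for a row vector $v_k\in R_0^m$. We denote determinants by brackets. Let $\fa\subset R_0$ be the ideal generated by the products
$$
[v_{k_1}\dots v_{k_m}]\,[v_{k_{m+1}}\dots v_{k_{2m}}],\qquad \{k_1,\dots,k_{2m}\}=[1,2m].
$$

\begin{lemma}\label{summand}
If $I=I_1\cdots I_{2m}$ is linearly presented, then so is $\fa$. If $I$ is integrally closed, then so is $\fa$.
\end{lemma}

\begin{proof}
The lowest $Y$-degree in $I$ is $2m$. The component $N$ of this degree is the image of the $R_0$-linear map
$$
R_0\otimes(K^m)^{\otimes2m}\to R,\qquad w_1\otimes\dots\otimes w_{2m}\mapsto\prod_k v_kYw_k .
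$$
The map is equivariant for $\SL_m$, acting on $Y$ from the right. The invariants of $(K^m)^{\otimes 2m}$ are spanned by the products of two determinant tensors, by the first fundamental theorem of invariant theory. Linear reductivity now shows that $N^{\SL_m}=\fa\det(Y)^2$, and that this is a graded direct summand of $N$.

The component of $Y$-degree $2m$ of a linear presentation of $I$ is a linear presentation of $N$ over $R_0$. This gives the first assertion. If $f\in R_0$ is integral over $\fa$, then $f\det(Y)^2$ is integral over $I$. If it lies in $I$, it lies in $N^{\SL_m}$, and so $f\in\fa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
Let $Y$ consist of the columns $3,4,5$. Let $p$ be the cross product of the columns $1,2$, and $q$ that of the columns $6,7$. In both examples we take the block $[1,3]\times[1,5]$ twice and $[1,3]\times[3,7]$ once; their vectors are $p,p,q$. If the other three vectors are $f_1,f_2,f_3$, the three-term Pl\"ucker relation gives
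$$
\fa=\bigl([p\,f_1f_2]\,[p\,f_3\,q],\ [p\,f_1f_3]\,[p\,f_2\,q]\bigr).
$$

(1) Add the blocks $\{r\}\times[3,5]$, $r=1,2,3$. The $f_r$ are the unit vectors, and
$$
\fa=\bigl(p_3(p_1q_2-p_2q_1),\ p_2(p_1q_3-p_3q_1)\bigr).
$$
These generators are coprime as polynomials in six independent variables $p_i,q_i$. The map $(p,q):\mathbb A^{12}\to\mathbb A^6$ has $6$-dimensional fibers where $p\ne0$ and $q\ne0$, and the loci $p=0$ and $q=0$ have codimension $2$ in $\mathbb A^{12}$. So $\fa$ is a complete intersection of two sextics in $R_0$. It is not linearly presented.

Moreover $\fa\subset\fp^2$ for the height $2$ prime ideal $\fp=(p_1,p_2,p_3)$. In a two-dimensional regular local ring, an integrally closed ideal of finite colength and order $k$ needs $k+1$ generators \cite[Chapter 14]{HS}. Hence $\fa_\fp$, and with it $\fa$, is not integrally closed.

(2) Add instead $\{1\}\times[3,5]$, $[1,2]\times[2,5]$ and $[1,2]\times[3,6]$. Now
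$$
f_1=(1,0,0),\qquad f_2=(x_{22},-x_{12},0),\qquad f_3=(x_{26},-x_{16},0).
$$
Write $[ijk]$ for the maximal minor of $X$ with columns $i,j,k$. Up to sign, the four brackets in $\fa$ are $p_3x_{12}$, $q_3[126]$, $p_3x_{16}$ and $p_3[267]$. Thus
$$
\fa=p_3\cdot\bigl(x_{12}\,q_3\,[126],\ x_{16}\,p_3\,[267]\bigr).
$$
The six minors in the parentheses are distinct irreducible polynomials. So the only minimal syzygy of $\fa$ has entries of degree $6$.

In both cases Lemma \ref{summand} completes the proof.
\end{proof}

\begin{remark}
(a) Even for submatrices that use all rows, column intervals cannot be replaced by arbitrary sets. Let $X$ have size $2\times6$, and multiply the four ideals of $2$-minors with columns $\{1,2,k\}$, $k=3,\dots,6$. With $Y$ formed by the first two columns we get $\fa=([34][56],[35][46])$. So the product is not linearly presented.

(b) Compatibility characterizes the Gr\"obner basis property, but it is not necessary for a linear resolution. The incompatible blocks $\{1\}\times[1,2]$ and $[1,2]\times[1,3]$ become northeast blocks when the columns are reversed. We do not know a characterization of the products with linear resolution, nor whether the multi-Rees algebra of arbitrary blocks is always Cohen-Macaulay.
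\end{remark}

\end{document}
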